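\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\FF{\mathcal{F}}
\newcommand\Diff{\mathcal{D}}
\newcommand\Did{\mathcal{D}_{\mathrm{id}}}
\newcommand\St{\mathcal{S}}
\newcommand\Orb{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\ZBP{\mathcal{ZBP}_{\min}}
\newcommand\bs{\mathbf{b}'}
\newcommand\zs{\mathbf{z}}
\newcommand\qs{\mathbf{q}}
\newcommand\id{\mathrm{id}}
\newcommand\Int{\operatorname{Int}}
\newcommand\mono{\hookrightarrow}
\newcommand\epi{\twoheadrightarrow}

\title[Stabilizers of functions on surfaces]{A short proof of the structure theorem for stabilizers of functions on surfaces}
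\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{surface, isotopy, Morse function, wreath product, Lefschetz number}
\subjclass[2020]{57S05, 20E22, 58B05}

\begin{document}

\begin{abstract}
Let $f$ be a smooth real or circle valued function on a compact orientable surface whose singularities are homogeneous polynomials without multiple factors.
S.~Maksymenko described the group of path components of the space of $f$-preserving diffeomorphisms isotopic to the identity: apart from a few exceptional cases, it is built from the trivial group by direct products and wreath products with $\bZ$.
We give a short proof of this theorem, including the explicit recursion and the homotopy type of the orbit of $f$.
A rescaling replaces the theory of smooth shift functions at singular points, and one inequality between Lefschetz numbers replaces the deformation theory of incompressible subsurfaces.
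\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected oriented surface and $P$ the line $\bR$ or the circle $S^1$.
We write $\FF(M,P)$ for the set of smooth maps $f:M\to P$ subject to two conditions.

\smallskip\noindent
{\bf Axiom (B).} \emph{$f$ is locally constant on $\partial M$, and all its critical points are interior.}

\smallskip\noindent
{\bf Axiom (L).} \emph{In suitable smooth coordinates on the source and the target, the germ of $f$ at each critical point $z$ is a non-zero homogeneous polynomial $f_z$ having no multiple factors.}

\smallskip
Every Morse map satisfying (B) is of this kind.
A \emph{contour} of $f$ is a connected component of a level set.
It is \emph{critical} if it contains a critical point, and \emph{regular} otherwise.
An \emph{adapted submanifold} $X\subset M$ is a finite, possibly empty, disjoint union of regular contours and compact subsurfaces bounded by regular contours.
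A \emph{regular neighborhood} of $X$ is a neighborhood obtained by adding to $X$ closed collars made of regular contours.

Let $\Diff(M,X)$ be the group of diffeomorphisms fixing $X$ pointwise, with the $C^\infty$ topology, and $\Did(M,X)$ its identity path component.
Put
\begin{align*}
\St(f,X)&=\{h\in\Diff(M,X)\mid f\circ h=f,\ h\text{ preserves orientation}\},\\
\St'(f,X)&=\St(f,X)\cap\Did(M,X).
\end{align*}
The condition on orientation is automatic when $X\ne\varnothing$.
Let $\Orb_f(f,X)$ be the path component of $f$ in its orbit $\{f\circ h\mid h\in\Diff(M,X)\}$.
An empty $X$ is dropped from the notation.

The homotopy types of these spaces were studied by S.~Maksymenko~\cite{M06,M10,M12} and E.~Kudryavtseva~\cite{Ku}; see the survey~\cite{Msurvey}.
The main theorem of~\cite{M20} (Theorem~5.10 there, Theorem~\ref{th:main} below) determines $\pi_0\St'(f,X)$, together with a natural lattice in it, in terms of iterated wreath products.
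Its proof has three difficult ingredients.
The purpose of this paper is to show that none of them is needed.

\begin{enumerate}[wide,label=(\roman*),itemsep=0.5ex]
\item
The proof in~\cite{M20} writes an $f$-preserving diffeomorphism as a shift along a Hamiltonian flow by a time function that is \emph{smooth at the critical points}.
This smoothness comes from the analysis of jets and flat functions in~\cite{M03,Mham,M09}.
We first make the diffeomorphism the identity near the critical points, by means of the isotopy $h(tx)/t$.
After that the time function is zero there (\S\ref{sec:simpl}).

\item
The reduction to disks and annuli rests on~\cite{M10}, which extends the work of W.~Jaco and P.~Shalen~\cite{JS} on deformations of incompressible subsurfaces.
We cut $M$ into blocks, each of which contributes at least its Euler characteristic to the Lefschetz number of $h$.
For $h$ isotopic to the identity every contribution must then be minimal, and this gives the required invariance (\S\ref{sec:neg}).

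\item
The wreath products are obtained in~\cite{M20} from a root of a Dehn twist, constructed by gluing smooth time functions.
Here a short computation in the group $\pi_0$ suffices (\S\ref{sec:gen}).
\end{enumerate}

The statements and the scheme of the recursion are Maksymenko's.
So are the elementary deformations along regular contours in \S\ref{sec:shifts} (cf.~\cite[Lemma~4.14]{M06}, \cite[\S3]{M12}), the use of canonical neighborhoods~\cite{M10}, the homomorphism $\eta$ in \S\ref{sec:gen}, and the idea of counting invariant cells by a Lefschetz number~\cite{M10,M20}; see also \cite[Lemma~3.3]{Ku}.
The isotopy $h(tx)/t$ is classical.
Its compatibility with homogeneous functions appears in \cite[Lemma~36]{M03}, and O.~Khokhliuk and S.~Maksymenko~\cite{KM} used it to linearize foliation preserving diffeomorphisms.
Whatever we need of these ideas is proved below.
Besides textbook topology of surfaces~\cite{FM}, we quote only the following results.

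\begin{theorem}\label{th:known}
Let $f\in\FF(M,P)$ and let $X$ be an adapted submanifold.
\begin{enumerate}[wide,label={\rm(\arabic*)}]
\item\label{k:collar}
{\rm(Uniqueness of collars, \cite{Ce}.)}
For a regular neighborhood $U$ of $X$ one has $\Diff(M,U)\cap\Did(M,X)=\Did(M,U)$.

\item\label{k:small}
{\rm(\cite{Sm,Gr}.)}
If $M$ is a disk or an annulus and $V$ is one boundary circle, then $\Diff(M,V)$ is path connected.
If $M$ is an annulus, then $h\in\Diff(M,\partial M)$ lies in $\Did(M,\partial M)$ if and only if an arc joining the two boundary circles is homotopic to its image relative to its ends.

\item\label{k:contr}
{\rm(\cite{Sm,EE,ES,Gr}; see \cite[\S2]{M12}.)}
If $X\neq\varnothing$ or $\chi(M)<0$, then $\Did(M,X)$ is contractible.

\item\label{k:fibr}
{\rm(\cite{Se,M06,M12}; in this form \cite[Theorem~1.1.2]{MM}.)}
The map $\Did(M,X)\to\Orb_f(f,X)$, $h\mapsto f\circ h$, is a locally trivial fibration with fibre $\St'(f,X)$.
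\end{enumerate}
\end{theorem}

Statements \ref{k:contr} and \ref{k:fibr} serve only to pass from the stabilizer to the orbit in Theorem~\ref{th:main}(b), as they do in~\cite{M20}.

\medskip
{\bf Linear symmetries.}
For a critical point $z$ let $\LL(f_z)$ be the group of matrices $A\in\mathrm{GL}^+(2,\bR)$ with $f_z\circ A=f_z$.

\begin{lemma}[cf.~{\cite[\S1]{M20}}]\label{lm:linear}
If $h\in\St(f)$ fixes $z$, then $Dh(z)\in\LL(f_z)$.
After a linear change of coordinates, $\LL(f_z)$ is $\mathrm{SO}(2)$ for a non-degenerate extreme, $\{\mathrm{diag}(\lambda,\lambda^{-1})\mid\lambda\ne0\}$ for a non-degenerate saddle, and a finite group of rotations if $\deg f_z\ge3$.
\end{lemma}
\begin{proof}
By homogeneity $x\mapsto h(tx)/t$ preserves $f_z$, and hence so does its limit $Dh(z)$ as $t\to0$.
The quadratic cases are clear.
If $d=\deg f_z\geq3$, then $\LL(f_z)$ permutes the $d$ distinct complex lines on which $f_z$ vanishes.
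A matrix preserving each of them is a scalar $c$ with $c^d=1$.
Thus $\LL(f_z)$ is finite and has an invariant inner product.
\end{proof}

In the last case the order of $\LL(f_z)$ is called the \emph{symmetry index} of $z$.

\section{Algebraic preliminaries}

For a group $B$ and $m\ge1$, let $B\wr_m\bZ$ be the set $B^m\times\bZ$ with the product
\[
\bigl((a_i);k\bigr)\bigl((b_i);l\bigr)=\bigl((a_ib_{i+k});k+l\bigr),\qquad i\in\bZ_m.
\]
The same formula with $k,l\in\bZ_m$ defines $B\wr\bZ_m$.
Consider the short exact sequences
\[
\zs_0:\ 1\mono1\epi1,\qquad\qquad \zs_m:\ m\bZ\mono\bZ\epi\bZ_m\quad(m\ge1).
\]
Products of sequences are taken termwise, and for $\qs:A\mono B\epi G$ we set
\[
\qs\wr\zs_m:\quad A^m\times m\bZ\ \mono\ B\wr_m\bZ\ \epi\ G\wr\bZ_m .
\]
As in~\cite{M20}, $\ZBP$ denotes the smallest class of sequences that contains $\zs_0$ and is closed under isomorphisms, products, and the operations $\qs\mapsto\qs\wr\zs_m$.
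It contains $\zs_m=\zs_0\wr\zs_m$.
A sequence is determined by the pair $A\subset B$, so to identify two sequences it is enough to identify these pairs.

\begin{lemma}\label{lm:class}
Let $A\mono B\epi G$ belong to $\ZBP$.
Then $A\cong\bZ^k$ for some $k$, the group $B$ is solvable and torsion free, and $G$ is finite and solvable.
Moreover, $G$ acts freely on the torus $T^k$ so that $T^k/G$ is a $K(B,1)$.
\end{lemma}
\begin{proof}
Both operations preserve solvability of $B$ and finiteness of $G$.
They also preserve the following property: $B$ acts freely by isometries on some $\bR^k$, with $A$ acting as a lattice of translations.
For products this is clear, and $B\wr_m\bZ$ acts on $(\bR^k)^m\times\bR$ by
\[
\bigl((b_i);l\bigr)\cdot\bigl((x_i),t\bigr)=\bigl((b_ix_{i+l}),t+l\bigr).
\]
An isometry of finite order has a fixed point, so $B$ is torsion free.
Finally, $G$ acts freely on $T^k=\bR^k/A$ with quotient $\bR^k/B$.
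\end{proof}

\section{Atoms and the groups $\Delta'(f,X)$ and $\mathbf{G}'(f,X)$}\label{sec:atoms}

Fix $f\in\FF(M,P)$.
A critical contour $K$ is either a single local extreme or a connected graph whose vertices are the critical points on it.
In the second case we call $K$ \emph{non-extremal}.
In a chart given by Axiom~(L), the half-edges at a vertex are rays.

Fix a small $\varepsilon>0$.
The \emph{atom} $R_K$ is the component of $f^{-1}[f(K)-\varepsilon,f(K)+\varepsilon]$ containing $K$.
It deformation retracts onto $K$.
The atoms are pairwise disjoint, lie in the interior of $M$, and are permuted by $\St(f)$.
If there is at least one atom, the rest of $M$ consists of cylinders filled by regular contours, and so does each $R_K\setminus K$.

The \emph{pieces} of $M$ cut along an adapted submanifold $X$ are the components of $M\setminus X$, compactified by adding boundary circles.
For a piece $Z$ we write $X_Z$ for the union of the added circles.
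Note that $f|_Z\in\FF(Z,P)$.

Let $h\in\St(f)$.
It preserves the direction in which $f$ grows and the orientation of $M$, hence also the induced orientation of regular contours and edges.
If $h$ preserves one contour of a cylinder of regular contours, then it preserves all of them.
Indeed, $f$ is locally injective in the transverse direction, so the set of preserved contours is open and closed.

For a non-extremal critical contour $K$, or a union of such contours, let $\St_K\subset\St(f)$ be the subgroup of those $h$ that map each edge of $K$ to itself.
It is a union of path components of $\St(f)$.
Its elements fix the vertices of $K$.
They also preserve both sides of each edge, and therefore each boundary circle of $R_K$.
We denote Lefschetz numbers by $\Lambda$.

\begin{lemma}\label{lm:lef}
Let $h\in\St(f)$.
\begin{enumerate}[wide,label={\rm(\arabic*)}]
\item\label{l:rigid}
If $h$ preserves one edge of a non-extremal critical contour $K$, then $h\in\St_K$.
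\item\label{l:atom}
If $h\in\St_K$, then $\Lambda(h|_{R_K})=\chi(R_K)$.
If $h(K)=K$ and $h\notin\St_K$, then $\Lambda(h|_{R_K})$ is the number of vertices of $K$ fixed by $h$.
\item\label{l:add}
Let an $h$-invariant adapted subsurface $N$ be cut along an $h$-invariant finite union $E$ of interior regular contours.
Then $\Lambda(h|_N)=\sum\Lambda(h|_Z)$, the sum being taken over the $h$-invariant pieces $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:rigid}
The map $h$ preserves both half-edges of an invariant edge.
It respects the cyclic order at a vertex, so if it preserves one half-edge there, it preserves all.
Since $K$ is connected, the claim follows.

\ref{l:atom}
We have $\Lambda(h|_{R_K})=\Lambda(h|_K)$.
Computed on cellular chains, this is the number of fixed vertices minus the number of invariant edges.
Now apply \ref{l:rigid}.

\ref{l:add}
Take traces in the Mayer--Vietoris sequence $\cdots\to H_*(E)\to\bigoplus_Z H_*(Z)\to H_*(N)\to\cdots$.
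Circles and pieces that are not invariant contribute nothing.
An invariant circle contributes $0$, as its orientation is preserved.
\end{proof}

Let $\Delta(f)\subset\St(f)$ be the normal subgroup of those $h$ that preserve every contour and have identity differential at every degenerate local extreme.
Along a path in $\St(f)$ the permutation of contours does not change.
By Lemma~\ref{lm:linear}, neither do the differentials at degenerate extremes.
Hence $\Delta(f)$ is a union of path components.
Put $\Delta'(f,X)=\Delta(f)\cap\St'(f,X)$ and $\mathbf{G}'(f,X)=\St'(f,X)/\Delta'(f,X)$.
We obtain the \emph{Bieberbach sequence} of~\cite{M20}:
\[
\bs(f,X):\quad \pi_0\Delta'(f,X)\ \mono\ \pi_0\St'(f,X)\ \epi\ \mathbf{G}'(f,X).
\]
An inclusion $\St'(f,Y)\subset\St'(f,X)$ that is a weak homotopy equivalence induces an isomorphism $\bs(f,Y)\cong\bs(f,X)$.

\section{Main results}

Throughout, $f\in\FF(M,P)$ and $X$ is adapted.
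The first five statements compute $\bs(f,X)$ recursively.
They correspond to Lemma~5.2 and Theorems 5.4, 5.5(1,2), 5.6 and~5.8 of~\cite{M20}, and are proved in \S\S\ref{sec:shifts}--\ref{sec:gen}.
Some auxiliary reductions in~\cite{M20} also allow non-orientable surfaces.
The main theorem does not, and we do not consider them.

\begin{lemma}[Cutting]\label{lm:cut}
Let $X\neq\varnothing$, and let $Z$ run over the pieces of $M$ cut along $X$.
Then the restriction map $\St(f,X)\to\prod_Z\St(f|_Z,X_Z)$ is a homotopy equivalence.
An element $h\in\St(f,X)$ lies in $\St'(f,X)$, respectively in $\Delta(f)$, if and only if each $h|_Z$ lies in $\St'(f|_Z,X_Z)$, respectively in $\Delta(f|_Z)$.
In particular, $\bs(f,X)\cong\prod_Z\bs(f|_Z,X_Z)$.
\end{lemma}

{\bf Negative Euler characteristic.}
The \emph{canonical neighborhood} $N_K$ of a critical contour $K$ is the union of $R_K$ with those components of $\overline{M\setminus R_K}$ that are disks.

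\begin{theorem}\label{th:neg}
Let $\chi(M)<0$ and $X\subset\partial M$.
Let $R$ be the union of the atoms $R_K$ with $\chi(N_K)<0$.
Then $R\ne\varnothing$, all pieces of $M$ cut along $X\cup R$ are disks or annuli, and the inclusion $\St'(f,X\cup R)\subset\St'(f,X)$ is a weak homotopy equivalence.
\end{theorem}

{\bf Disks and annuli.}
In the next three theorems $M$ is a disk or an annulus and $V$ is one boundary circle.
Thus $\St'(f,V)=\St(f,V)$ by Theorem~\ref{th:known}\ref{k:small}.

\begin{theorem}\label{th:ann}
Let $M$ be an annulus.
\begin{enumerate}[wide,label={\rm(\arabic*)}]
\item\label{a:reg}
If $f$ has no critical points, then $\St(f,V)$ is contractible, so $\bs(f,V)\cong\zs_0$.
The group $\St(f,\partial M)\subset\Delta(f)$ has contractible components, and $\pi_0\St(f,\partial M)\cong\bZ$ is generated by a Dehn twist.
\item\label{a:incl}
For every $f$, the inclusion $\St'(f,\partial M)\subset\St(f,V)$ is a homotopy equivalence.
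\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:ext}
Let $M$ be a disk on which the only critical point of $f$ is a local extreme $z$.
Then $\pi_n\St(f,V)=0$ for $n\geq1$.
The sequence $\bs(f,V)$ is isomorphic to $\zs_0$ if $z$ is non-degenerate, and to $\zs_m$ if $z$ is degenerate of symmetry index $m$.
\end{theorem}

In all other cases, the maximal cylinder $C\cong S^1\times[0,1)$ of regular contours starting at $V$ ends on a non-extremal critical contour $K$.
Let $Z_1,\dots,Z_r$ be the pieces of $M$ cut along $C\cup R_K$.
Each $Z_i$ is attached to $R_K$ along one circle $V_i$.
If $M$ is a disk, all $Z_i$ are disks.
If $M$ is an annulus, one of them is an annulus and the others are disks.
The group $\St(f,V)$ preserves $C$ and $K$, and so permutes the $Z_i$.
Put $\qs_i=\bs(f|_{Z_i},V_i)$.

\begin{theorem}\label{th:gen}
For $n\ge1$ we have $\pi_n\St(f,V)\cong\prod_i\pi_n\St(f|_{Z_i},V_i)$.
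\begin{enumerate}[wide,label={\rm(\Alph*)}]
\item
If every $Z_i$ is invariant under $\St(f,V)$, then $\bs(f,V)\cong\qs_1\times\dots\times\qs_r\times\zs_1$.
\item
Otherwise $\St(f,V)$ permutes the $Z_i$ through a group $\bZ_m$, $m\ge2$.
At most one $Z_i$ is invariant, and $\bZ_m$ acts freely on the others.
If $Z_1,\dots,Z_c$ represent the free orbits, then
\[
\bs(f,V)\ \cong\ \qs_*\times\bigl((\qs_1\times\dots\times\qs_c)\wr\zs_m\bigr),
\]
where $\qs_*$ is the sequence of the invariant piece, or $\zs_0$ if there is none.
\end{enumerate}
\end{theorem}

We now deduce the main theorem.
Its hypothesis covers all cases of \cite[Theorem~5.10]{M20}.

\begin{theorem}\label{th:main}
Let $M$ be a compact connected orientable surface, $f\in\FF(M,P)$, and $X$ an adapted submanifold.
Assume that $X\neq\varnothing$ or $\chi(M)<0$.
\begin{enumerate}[wide,label={\rm(\alph*)}]
\item
The sequence $\bs(f,X)$ belongs to $\ZBP$.
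Consequently $\pi_0\Delta'(f,X)\cong\bZ^k$ for some $k$, the group $\pi_0\St'(f,X)$ is a solvable Bieberbach group, and $G=\mathbf{G}'(f,X)$ is a finite solvable group acting freely on $T^k$ with $\pi_1(T^k/G)\cong\pi_0\St'(f,X)$.
\item
$\Orb_f(f,X)$ has the homotopy type of $T^k/G$.
\end{enumerate}
\end{theorem}
\begin{proof}
We claim that $\bs(f,X)\in\ZBP$ and $\pi_n\St'(f,X)=0$ for $n\ge1$.
For a disk or an annulus with $X$ one boundary circle, this follows from Theorems \ref{th:ann}\ref{a:reg}, \ref{th:ext} and~\ref{th:gen} by induction on the number of critical points.
Theorem~\ref{th:ann}\ref{a:incl} then gives it for an annulus with $X=\partial M$.
Theorem~\ref{th:neg} and Lemma~\ref{lm:cut} give it for $\chi(M)<0$ and $X\subset\partial M$.
For any other $X\neq\varnothing$, each piece of $M$ cut along $X$ falls under one of these cases, and Lemma~\ref{lm:cut} applies once more.
Together with Lemma~\ref{lm:class} this proves~(a).

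By the claim and Theorem~\ref{th:known}\ref{k:contr},\,\ref{k:fibr}, the space $\Orb_f(f,X)$ is aspherical with fundamental group $\pi_0\St'(f,X)$.
It is metrizable, and local sections of the fibration make it locally a retract of open subsets of the Fr\'echet manifold $\Did(M,X)$.
So it is an absolute neighborhood retract and has the homotopy type of a CW-complex~\cite{Pa}.
This proves~(b).
\end{proof}

\section{Shifts along regular contours}\label{sec:shifts}

Choose an area form on $M$.
Let $F$ be the Hamiltonian vector field of the closed form $df$, and $\varphi$ its area preserving flow.
The orbits are the critical points, the edges, and the regular contours.
On an annulus of regular contours there are coordinates $(\theta,s)\in\bR/\bZ\times[0,1]$ in which $F=T(s)^{-1}\partial_\theta$ with $T>0$.

For a smooth function $\alpha$ define the \emph{shift} $\varphi_\alpha(x)=\varphi(x,\alpha(x))$.
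Its differential at $x$ is the map $v\mapsto v+d\alpha(v)F$ followed by the differential of a time map of the flow.
Hence its Jacobian is $1+F\alpha$.
If $\alpha$ is defined on $M$ and $F\alpha>-1$, then the maps $\varphi_{t\alpha}$, $t\in[0,1]$, are local diffeomorphisms preserving $\partial M$.
They are therefore coverings of degree one, and they form a path in $\St(f)$.

\begin{lemma}\label{lm:shift}
Let $Y$ be adapted, with regular neighborhoods $U\subset\Int U'$.
Let $\mu:M\to[0,1]$ be a smooth function that is constant on contours, equals $1$ on $U$, and is supported in $\Int U'$.
Suppose that $h\in\St(f)$ and $h|_Y=\varphi_\alpha$ for some $\alpha\in C^\infty(Y)$.
Then $\alpha$ has a unique smooth extension to $U'$ with $h|_{U'}=\varphi_\alpha$, and
\[
h_t=h\circ\varphi_{t\mu\alpha}^{-1},\qquad t\in[0,1],
\]
is a path in $\St(f)$ from $h$ to an element of $\St(f,U)$.
This path depends continuously on $(h,\alpha)$, and $h_t=h$ outside $U'$ and at the zeros of $\alpha$.
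If $\alpha|_Y=0$ and $h$ is fixed on $U$, then $\alpha|_U=0$.
\end{lemma}
\begin{proof}
On each collar $h$ preserves all contours, so $h(\theta,s)=(\theta+a(\theta,s),s)$ for a smooth function $a$ with values in $\bR/\bZ$.
The equation $h=\varphi_\alpha$ says that $\alpha/T$ is a real lift of $a$.
Such a lift is given on the circle where the collar meets $Y$, so it extends uniquely over the collar.
Uniqueness also gives the last assertion.

Since $h$ is an orientation preserving diffeomorphism, $F\alpha>-1$ on $U'$.
Then $F(\mu\alpha)=\mu F\alpha>-1$, whence $\varphi_{t\mu\alpha}\in\St(f)$.
The other assertions are read off from the formula for $h_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:cut}]
Apply Lemma~\ref{lm:shift} with $Y=X$ and $\alpha=0$.
It deforms $\St(f,X)$ within itself into $\St(f,U)$ and keeps the latter group invariant.
Hence $\St(f,U)\subset\St(f,X)$ is a homotopy equivalence.
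The same holds for $\St(f|_Z,U_Z)\subset\St(f|_Z,X_Z)$, where $U_Z$ is the part of $U$ in $Z$.
Restriction identifies $\Diff(M,U)$ with $\prod\Diff(Z,U_Z)$, and $\St(f,U)$ with $\prod\St(f|_Z,U_Z)$.
This proves the first assertion.

In the assertion about $\St'$, both conditions depend only on the path component of $h$.
So we may take $h\in\St(f,U)$ and apply Theorem~\ref{th:known}\ref{k:collar} to $M$ and to each $Z$.
The assertion about $\Delta$ holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ann}]
Let $W$ be the other boundary circle.

\ref{a:reg}
The formula $h(\theta,s)=(\theta+a(\theta,s),s)$ identifies $\St(f,V)$ with the convex set of real functions $a$ such that $a|_V=0$ and $\partial_\theta a>-1$.
The subgroup $\St(f,\partial M)$ is the union of the convex subsets $\{a|_W=n\}$, $n\in\bZ$.

\ref{a:incl}
For $h\in\St(f,V)$ let $\tilde h$ be its lift to the universal cover that is fixed over $V$.
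The line over $W$ is an orbit of the lifted flow, and $\tilde h$ commutes with the deck transformations.
So $\tilde h$ acts on this line as the shift by the lift of a unique function $\alpha_h\in C^\infty(W)$, which depends continuously on $h$.
By Theorem~\ref{th:known}\ref{k:small}, $\alpha_h=0$ if and only if $h\in\St'(f,\partial M)$.

Apply Lemma~\ref{lm:shift} with $Y=W$, $\alpha=\alpha_h$ and $U'\cap V=\varnothing$.
The lift of $\varphi_{t\mu\alpha}$ fixed over $V$ acts over $W$ as the shift by $t\alpha_h$.
Thus $\alpha_{h_1}=0$ always, and $\alpha_{h_t}=0$ for all $t$ if $\alpha_h=0$.
\end{proof}

\section{Simplification of diffeomorphisms near critical contours}\label{sec:simpl}

By a \emph{family} $\{h_q\}$ we mean a continuous map $q\mapsto h_q$ from a compact space into $\St(f)$.

\begin{lemma}[Rescaling]\label{lm:rescale}
Let $\{h_q\}$ be a family fixing a critical point $z$, and put $A_q=Dh_q(z)$.
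Suppose that either all $A_q$ are the identity, or $z$ is a non-degenerate saddle and $A_q=\mathrm{diag}(\lambda_q,\lambda_q^{-1})$ with $\lambda_q>0$.
Then for every neighborhood $W$ of $z$ there is a homotopy $\{h_{q,t}\}$ in $\St(f)$ from $\{h_q\}$ to a family fixed on a common neighborhood of $z$.
It satisfies $h_{q,t}=h_q$ outside $W$ and $Dh_{q,t}(z)=A_q^{1-t}$, and it is constant for every $q$ such that $h_q$ is fixed on $W$.
\end{lemma}
\begin{proof}
Work in a chart given by Axiom~(L), with $z=0$.
On a small ball in $W$ define
\[
g_{q,t}(x)=A_q^{t-1}\,\frac{h_q(tx)}{t}=A_q^{t-1}\int_0^1 Dh_q(utx)\,x\,du,\qquad t\in[0,1].
\]
The second expression is smooth in $(t,x)$ and continuous in $q$.
The first shows that $g_{q,t}$ is an embedding preserving the homogeneous polynomial $f_z$, and hence $f$.
Moreover $g_{q,0}=\id$, $g_{q,1}=h_q$, $g_{q,t}(0)=0$ and $Dg_{q,t}(0)=A_q^t$.

By compactness, the velocity fields $\xi_{q,t}=(\partial_tg_{q,t})\circ g_{q,t}^{-1}$ are all defined on one smaller ball.
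They vanish at $0$ and annihilate $f$.
Multiply them by a fixed bump function supported in that ball and equal to $1$ near $0$.
The new fields still annihilate $f$, so they generate isotopies $k_{q,t}\in\St(f)$ supported in $W$.
By uniqueness of integral curves and compactness, $k_{q,t}=g_{q,t}$ on a neighborhood of $0$ independent of $(q,t)$.
Put $h_{q,t}=h_q\circ k_{q,t}^{-1}$.
If $h_q$ is fixed on $W$, then $\xi_{q,t}=0$ and $h_{q,t}=h_q$.
\end{proof}

\begin{lemma}\label{lm:atom}
Let $K$ be a union of non-extremal critical contours, $R$ the union of their atoms, and $X$ an adapted submanifold disjoint from $R$.
Then the inclusion $\St(f,X\cup R)\subset\St(f,X)\cap\St_K$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
It suffices to deform any family $\{h_q\}$ in the larger group into the smaller one, in such a way that members of the smaller group remain in it.

At a vertex $z$ of $K$ the differential $Dh_q(z)$ preserves each ray of $f_z^{-1}(0)$.
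By Lemma~\ref{lm:linear} it satisfies the hypothesis of Lemma~\ref{lm:rescale}.
Apply that lemma at all vertices, with disjoint neighborhoods $W\subset R$.
Members fixed on $R$ do not move, and afterwards all $h_q$ are fixed on an open neighborhood $O$ of the set of vertices.

In each edge $e$ choose a compact arc $e'\supset e\setminus O$.
Then $h_q(e')=e'$.
Surround these arcs by disjoint rectangular flow boxes $B_e$ with coordinates $(u,f)$ in which $F=\partial_u$.
Choose open neighborhoods $B'_e\subset B_e$ of $e'$ with $h_q(B'_e)\subset B_e$ for all $q$, and put
\[
\alpha_q=u\circ h_q-u\ \text{ on } B'_e,\qquad\qquad \alpha_q=0\ \text{ on } O .
\]
The two formulas agree on overlaps, and $h_q=\varphi_{\alpha_q}$ wherever $\alpha_q$ is defined.
The domain of $\alpha_q$ is a neighborhood of $K$, so it contains the union $Y$ of the atoms of $K$ taken with a smaller $\varepsilon$.
Lemma~\ref{lm:shift}, with $U=R$ and $U'\cap X=\varnothing$, now deforms the family into $\St(f,X\cup R)$.
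If $h_q$ is fixed on $R$, then $\alpha_q$ vanishes on $Y$, hence on $R$, and so $h_q$ stays fixed on $R$.
\end{proof}

\section{Proof of Theorem~\ref{th:neg}}\label{sec:neg}

{\bf Blocks.}
Let $E$ be the union of those boundary circles of atoms that bound no disk in $M$.
Call the pieces of $M$ cut along $E$ \emph{blocks}.
They are permuted by $\St(f)$.
No block is a disk, so all blocks are $\pi_1$-injective, and each is either an annulus or has $\chi<0$.
Their Euler characteristics add up to $\chi(M)$, so blocks of the second kind exist.

These blocks are exactly the canonical neighborhoods with $\chi<0$.
Indeed, let $N$ be a block with $\chi(N)<0$.
A boundary circle of an atom lying in the interior of $N$ bounds a disk.
This disk contains no circle of $E$, and so lies in $N$.
Any two such disks are nested or disjoint.
Removing the maximal ones leaves a connected surface with $\chi<0$ whose interior contains no boundary circle of an atom.
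It is not a cylinder, so it is an atom $R_K$ with $K$ non-extremal, and $N=N_K$.
Conversely, if a boundary circle of some $N_K$ bounds a disk, then this disk contains $R_K$ and equals $N_K$.
Hence $\chi(N_K)<0$ implies that $E\cap N_K=\partial N_K$, that is, $N_K$ is a block.

It follows that $R\ne\varnothing$, and that the pieces of $M$ cut along $X\cup R$ are the removed disks and chains of annular blocks.
Since $M$ is not a torus, each chain is a $\pi_1$-injective annulus.

\medskip
{\bf The Lefschetz count.}
Let $h\in\St'(f,X)$.
For a block $N$ put $\lambda(N)=\Lambda(h|_N)$ if $h(N)=N$, and $\lambda(N)=0$ otherwise.
Since $h$ is homotopic to the identity, Lemma~\ref{lm:lef}\ref{l:add} gives
\begin{equation}\label{eq:count}
\sum_N\lambda(N)=\Lambda(h)=\chi(M)=\sum_N\chi(N).
\end{equation}
For an annulus, $\lambda(N)\in\{0,2\}$, so $\lambda(N)\geq\chi(N)$.
Let $N=N_K$ with $\chi(N)<0$.
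An invariant disk has Lefschetz number $1$, so Lemma~\ref{lm:lef} yields
\[
\lambda(N)=\chi(N)\ \text{ if } h\in\St_K,\qquad\qquad \lambda(N)\ge0>\chi(N)\ \text{ if } h\notin\St_K .
\]
By~\eqref{eq:count} the second possibility never occurs.
Thus $\St'(f,X)\subset\St_K$ for every critical contour $K\subset R$.
As $\St'(f,X)$ is a union of path components of $\St(f,X)$, Lemma~\ref{lm:atom} shows that
\[
\St(f,X\cup R)\cap\St'(f,X)\ \subset\ \St'(f,X)
\]
is a weak homotopy equivalence.
The group on the left contains $\St'(f,X\cup R)$, and it remains to prove the opposite inclusion.

\medskip
{\bf Absence of twisting.}
Let $h\in\St(f,X\cup R)$ be joined to the identity by an isotopy fixed on $X$.
The track of a point of $R_K\subset R$ under this isotopy is a loop.
Since $h$ is fixed on $R_K$, the class of this loop commutes with the image of $\pi_1R_K$ in $\pi_1M$.
That image is the non-abelian group $\pi_1N_K$.
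Non-trivial elements of $\pi_1M$ have cyclic centralizers, so the track is null-homotopic.
The tracks of points of $X$ are constant.

Let $Z$ be an annular piece with $\partial Z\subset X\cup R$, and let $\gamma$ be an arc joining its boundary circles.
By the above, $h(\gamma)$ is homotopic to $\gamma$ relative to its ends in $M$, and hence in $Z$.
By Theorem~\ref{th:known}\ref{k:small}, $h|_Z\in\Did(Z,\partial Z)$.
Every other piece is a disk or an annulus with one fixed circle, and there the corresponding condition is automatic.
Lemma~\ref{lm:cut} gives $h\in\St'(f,X\cup R)$.
\qed

\section{Proof of Theorem~\ref{th:ext}}

Here $\St(f,V)$ consists of all diffeomorphisms that are fixed on $V$ and preserve each contour.
It therefore depends only on the partition into contours.
So we may assume that $M=\{p\le1\}\subset\bR^2$ and $f=p$, where $p=\pm f_z$ is positive away from $0$ and $\LL(p)\subset\mathrm{SO}(2)$.
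Let $\Gamma$ be the group of those $c\in\bR$ for which the rotation by $2\pi c$ lies in $\LL(p)$.
Thus $\Gamma=\bR$ in the non-degenerate case and $\Gamma=\frac1m\bZ$ otherwise.

On $M\setminus0$ use the coordinates $\theta=\arg(x)/2\pi$ and $s=p(x)$.
Each $h\in\St(f,V)$ has the form
\[
h(\theta,s)=(\theta+a_h(\theta,s),s)
\]
for a unique real function $a_h$ vanishing at $s=1$.
For unit vectors $v$, the expression $h(tv)/t$ extends to $t=0$ as $Dh(0)v$, continuously in $(h,t,v)$, and $Dh(0)\in\LL(p)$ is a rotation.
Hence $a_h$ extends continuously to $s=0$ by a constant $\rho(h)\in\Gamma$, and $\rho:\St(f,V)\to\Gamma$ is a continuous homomorphism.

Choose a smooth function $\nu(s)$ equal to $1$ near $0$ and to $0$ near $1$.
For $c\in\Gamma$ the map $(\theta,s)\mapsto(\theta+c\nu(s),s)$ is a linear rotation near the origin.
These maps form a continuous section of $\rho$, so $\St(f,V)$ is homeomorphic to $\ker\rho\times\Gamma$.

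The kernel is weakly contractible.
Indeed, Lemma~\ref{lm:rescale} deforms any family in $\ker\rho$ to one that is fixed near $0$.
The differential at $0$ remains the identity, so $\rho$ remains an integer, and hence zero.
After this deformation $a_h=0$ for small $s$, and replacing $a_h$ by $ta_h$ contracts the family to the identity.

Thus $\rho$ is a weak homotopy equivalence.
In the degenerate case $\Delta'(f,V)=\rho^{-1}(\bZ)$, and the pair $\bZ\subset\frac1m\bZ$ gives $\zs_m$.
\qed

\section{Proof of Theorem~\ref{th:gen}}\label{sec:gen}

Put $B=\pi_0\St(f,V)$, $A=\pi_0\Delta'(f,V)$ and $B_K=\pi_0(\St(f,V)\cap\St_K)$.
Let $Z_0$ be the annulus $\overline{C\setminus R_K}$.
By Lemmas~\ref{lm:atom} and~\ref{lm:cut}, the group $\St(f,V)\cap\St_K$ is weakly equivalent to
\[
\St(f|_{Z_0},\partial Z_0)\times\prod_{i=1}^r\St(f|_{Z_i},V_i).
\]
With Theorem~\ref{th:ann}\ref{a:reg} this proves the assertion about $\pi_n$, $n\geq1$, and gives
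\begin{equation}\label{eq:BK}
B_K=\langle\tau\rangle\times L_1\times\dots\times L_r,\qquad
A\cap B_K=\langle\tau\rangle\times\prod_{i=1}^r(A\cap L_i).
\end{equation}
Here $\tau$ is the Dehn twist in $Z_0$, and $L_i$ consists of the classes of maps supported in $Z_i$.
The pair $A\cap L_i\subset L_i$ represents $\qs_i$.
Conjugation in $B$ permutes the $L_i$ in the same way as $B$ permutes the $Z_i$.
The element $\tau$ is central, because by Lemma~\ref{lm:shift} every class in $B$ has a representative fixed on $Z_0$.
Write $L=L_1\times\dots\times L_r$.

\medskip
{\bf The quotient $B/L$.}
The union of $C$ with the adjacent edges of $K$ is a copy of $S^1\times[0,1]$ with a finite non-empty subset of $S^1\times1$ removed.
In its universal cover, number the lifted edges consecutively by the integers.
For $h\in\St(f,V)$, the lift of $h$ fixed over $V$ shifts this numbering by some integer $\eta(h)$.
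This defines a homomorphism $\eta:B\to\bZ$ with $\eta(L)=0$ and $\eta(\tau)\neq0$.
By Lemma~\ref{lm:lef}\ref{l:rigid} its kernel lies in $B_K$, so $\ker\eta=L$ by~\eqref{eq:BK}.

Hence $B/L$ is infinite cyclic.
We can choose $g\in B$ generating it so that
\[
g^m\in\tau L\quad\text{for some } m\ge1 .
\]
Then $B/B_K\cong\bZ_m$.

We may assume that $g$ is represented by a map that is the identity on every invariant piece $Z_i$, $i\geq 1$.
Indeed, a representative preserves the oriented circle $V_i$, so it is a shift on $V_i$.
By Lemma~\ref{lm:shift} it can be made the identity near $V_i$.
Redefining it as the identity on $Z_i$ then changes $g$ only by an element of $L$.
With this choice $g$ commutes with the product $L_*$ of the groups $L_i$ of all invariant pieces.

\medskip
{\bf Case (A).}
Here $L=L_*$, so $B=L\times\langle g\rangle$.
The representative of $g$ is the identity on all $Z_i$, $i\ge1$.
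It preserves $K$, and it preserves every contour of each cylinder of $(C\cup R_K)\setminus K$, since each such cylinder contains one of the fixed circles $V$, $V_i$.
Thus $g\in A$ and $A=(A\cap L)\times\langle g\rangle$, as required.

\medskip
{\bf Case (B).}
The group $B_K$ preserves every piece, so now $m\geq2$.
For $0<j<m$ the class $g^j$ is not in $B_K$.
Apply Lemma~\ref{lm:lef} to $M$ cut along $\partial R_K$.
Annular pieces contribute $0$, since their boundary circles are preserved with orientation.
We obtain
\[
\#\{\text{vertices of $K$ fixed by $g^j$}\}+\#\{\text{disks $Z_i$ invariant under $g^j$}\}=\chi(M)\in\{0,1\}.
\]
The right side does not depend on $j$, and whatever is invariant under $g$ is invariant under $g^j$.
So all these powers have the same invariant pieces: at most one disk if $M$ is a disk, and only the annulus if $M$ is an annulus.
Hence $\bZ_m$ acts freely on the remaining pieces.

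Put $P_0=L_1\times\dots\times L_c$ and $P_i=g^iP_0g^{-i}$ for $i\in\bZ_m$.
Then $L=L_*\times P_0\times\dots\times P_{m-1}$, and
\[
g^m=\tau\,d\,p_0p_1\cdots p_{m-1}\qquad\text{with } d\in L_*,\ p_i\in P_i .
\]
Since $g$ commutes with $g^m$, $\tau$ and $d$, comparison of factors gives $gp_ig^{-1}=p_{i+1}$.
Therefore
\[
(p_0^{-1}g)^m=p_0^{-1}p_1^{-1}\cdots p_{m-1}^{-1}\,g^m=\tau d .
\]
Replace $g$ by $p_0^{-1}g$.
This keeps all the earlier properties of $g$, and now $g^m=\tau d$ commutes with every $P_i$.
Consequently the map
\begin{equation}\label{eq:iso}
L_*\times(P_0\wr_m\bZ)\to B=L\rtimes\langle g\rangle,\qquad
\bigl(l,((b_i);k)\bigr)\mapsto l\cdot\prod_{i=0}^{m-1}g^{-i}b_ig^{i}\cdot g^k ,
\end{equation}
is an isomorphism.

It remains to locate $A$.
Its elements preserve every piece, and $\bZ_m$ has a free orbit, so $A\subset B_K$.
Next, $d\in A$.
This is clear if there is no invariant piece.
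If there is one, then $d=\tau^{-1}g^m$ has one representative supported in that piece and another that is the identity on it.
So $d$ acts trivially on all contours and on the tangent planes at all degenerate extremes, because this action depends only on the isotopy class.
Now~\eqref{eq:BK} and normality of $A$ give
\[
A=(A\cap L_*)\times\prod_{i=0}^{m-1}g^{-i}(A\cap P_0)g^{i}\times\langle g^m\rangle .
\]
This is the image of $(A\cap L_*)\times\bigl((A\cap P_0)^m\times m\bZ\bigr)$ under~\eqref{eq:iso}, and the theorem follows.
\qed

\begin{remark}
In case (A) the number $m$ can exceed $1$.
This happens when $K$ is a circle with several vertices of valency two that are permuted by a rotation preserving $f$.
For this reason we generate the factor $\zs_1$ by $g$, and not by the Dehn twist as in~\cite{M20}.
The formula stated there is unaffected.
\end{remark}

\end{document}
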